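# Grinberg's condition for Hamiltonian cycles by counting vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg's necessary condition for a planar graph to be Hamiltonian is proved by showing that the two sides of his equation count the same vertices. The proof uses neither induction nor Euler's formula.

Graphs in this note are finite, undirected and loopless; multiple edges are allowed. As is customary, edges in the plane are drawn as polygonal arcs. This loses no generality [1, Ch. 2] and lets us speak of turning around a vertex. From topology we need only the Jordan curve theorem: a cycle divides the rest of the plane into two connected sides and is the boundary of each. In particular, the two angles that a cycle forms at any one of its vertices lie on different sides of it.

Grinberg [2] proved his condition by induction, deleting the edges that are not on the Hamiltonian cycle and putting them back one at a time. The shortest proof known to us is the customary one [3, Theorem 18.2; 4]. It counts the faces on one side of the cycle, by Euler's formula or by induction, then counts their edges in two ways, and eliminates an unknown from the two equations. One may instead redraw that side as a dissected convex polygon and add up angles, as in a classical proof of Euler's formula [5]. This requires the redrawing and the angle sum of a polygon. We shall work in the given embedding and count neither edges nor faces. The idea of setting aside the lowest and highest vertex of each face comes from the theory of bipolar orientations [6, 7], to which we return after the theorem.

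Let $G$ be embedded in the plane, and let $H$ be a Hamiltonian cycle of $G$ of length $h$. A face is *inner* or *outer* according to the side of $H$ on which it lies. Following [2], the *weight* of a face is two less than the number of its vertices, and $S_1$, $S_2$ are the total weights of the inner and of the outer faces.

Number the vertices $1,2,\dots,h$ along $H$. Call a vertex of a face a *middle* vertex of that face if it is neither the least nor the greatest of its vertices. The weight of a face is thus the number of its middle vertices. The vertices $1$ and $h$ are never middle. We claim that

$$\text{every other vertex is middle for exactly one face on each side of } H. \tag{1}$$

Fix a vertex $v$ with $1<v<h$ and a side of $H$. Turn around $v$ on this side, from the edge of $H$ leading to $v-1$ to the edge of $H$ leading to $v+1$. The first edge goes to a smaller vertex and the last to a greater one, so some edge $va$ with $a<v$ is immediately followed by an edge $vb$ with $b>v$. For the face between these two edges, $v$ is middle (fig. 1).

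Any face $F$ passed before $va$ lies in one of the two angles at $v$ of the cycle $a,a+1,\dots,v$ closed by $va$, while the edge of $H$ leading to $v+1$ lies in the other. The path $v+1,\dots,h$ does not meet this cycle, so the cycle separates the whole path from $F$. Hence $v$ is the greatest vertex of $F$. Symmetrically, any face $F'$ passed after $vb$ is separated from the path $1,\dots,v-1$ by the cycle $v,v+1,\dots,b$ closed by $vb$, so $v$ is the least vertex of $F'$. This proves (1).

```
         _____________     _____________
        /             \ * /             \
       /       F       \ /       F'      \
1-----a-----------------v-----------------b-----h
```

Fig. 1. One side of $H$ at $v$. Only for the starred face is $v$ middle.

By (1), each of $S_1$ and $S_2$ counts the vertices $2,\dots,h-1$ once. Therefore

$$S_1=S_2=h-2. \tag{2}$$

In the terminology of [2], a division of the faces into two classes of equal total weight is an *isobaric partition*, and its *border* consists of the edges incident with faces of both classes. The edges incident with both an inner and an outer face are precisely those of $H$. We have therefore proved Grinberg's theorem:

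Theorem. *In every plane embedding of a graph with a Hamiltonian cycle $H$ of length $h$, the inner and the outer faces form an isobaric partition with border $H$, each class having total weight $h-2$.*

Three remarks are in order. First, the proof covers the extension to multigraphs mentioned in [2], since the separating cycles may have length two. It also makes no difference whether the weight is defined by the number of vertices of a face or by the length of its boundary, because no face occupies two angles at one vertex $v$. If one did, a simple closed curve could be drawn through $v$ and these two angles, lying otherwise within the face. It would have neighbours of $v$ on both sides, although they all lie on the path $H-v$, which misses the curve.

Second, the customary proof is also short once the number of faces is granted. The gain here is that this ingredient is removed together with the calculation, and nothing is cited in its place: the Jordan curve theorem is already needed to speak of inner and outer faces. Euler's formula for $G$ now comes out as a consequence. If $G$ has $m$ edges and $f$ faces, then $S_1+S_2=2m-2f$, and (2) gives $h-m+f=2$. This connection was noted in [2].

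Third, directing each edge towards its greater end gives $G$ a bipolar orientation, that is, an acyclic orientation with one source and one sink. In a plane bipolar orientation every face has exactly two extremal corners, and every vertex other than the source and sink has exactly two non-extremal ones [6, 7]; see properties (B) and (B′) in [8]. These facts are the closest earlier results to (1), and (1) could be deduced from them. We have used neither, because the Hamiltonian cycle supplies the separating cycles and paths directly. We have not found this way of proving Grinberg's theorem in the literature.

Statement (1) also shows where the weight on one side of $H$ is balanced on the other. Take any set of inner faces. Their middle vertices are all distinct, and each is a middle vertex of an outer face that meets the set. The same is true with the two sides exchanged, which gives the following.

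Corollary. *The total weight of any set of faces on one side of $H$ is at most the total weight of the faces on the other side that share a vertex with some face of the set.*

As an illustration, take the cube, drawn as the cycle $1,\dots,8$ with the edges $14$, $58$ inside and $27$, $36$ outside. With middle vertices underlined, its inner faces are $1\underline{23}4$, $1\underline{45}8$, $5\underline{67}8$, and its outer faces are $1\underline{27}8$, $2\underline{36}7$, $3\underline{45}6$. In either list each of $2,\dots,7$ is underlined once.
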